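\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Self-oscillations from phase coexistence in finite dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear feedback between magnetization and external field turns the mean field ferromagnet into a Van der Pol oscillator. On finite-dimensional lattices the effect has so far been seen only in simulations. Here three results are proved for the nearest neighbour Ising model with heat bath dynamics. i) In every dimension $d\ge2$ and at every temperature below the critical one, for feedback times $\tau$ in a range exponential in the cross-section of the system, the magnetization converges to a periodic square wave. Its amplitude is the spontaneous magnetization, and its period is set by the nucleation barrier and scales as $\tau/(\log\tau)^{1/(d-1)}$. ii) At and above the critical temperature a slow feedback produces no macroscopic oscillation. iii) At low temperature the infinite lattice has an exactly periodic solution at fixed $\tau$.
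\end{abstract}

\section*{Introduction}
Thermostats, neon lamps and spiking cells keep time in the same way: a slow variable drives a bistable element back and forth between its two states. De Martino \cite{DM} proposed that phase coexistence can supply the bistable element, so that a large system should self-oscillate when its control parameter is fed back from its order parameter. He derived this for the Landau theory and the fully connected Ising model. He left finite dimensions open, and reported preliminary simulations in which a global feedback separated the square lattice into domains.

Later analytical work on this mechanism has remained at the mean field level \cite{DMB,Sin,Pog}. The closest result on a lattice is numerical: Sinelshchikov et al.\ \cite{Sin} found oscillations on the square lattice under slow feedback, with an amplitude that follows the Onsager formula. There are theorems for a different model, in which the local fields are dissipated, on the complete graph \cite{DFR} and on a ring whose temperature vanishes as it grows \cite{CDFT}. To our knowledge, oscillations of the model of \cite{DM} have not been proved in any finite dimension.

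The mean field argument does not carry over. A short-range system has no spinodal, and it leaves a metastable phase by nucleation. At constant field this is well understood in the plane \cite{SS,GMV}, and an upper bound on the lifetime is known in all dimensions \cite{BGW}. But a lifetime is not enough, because the feedback changes direction as soon as the magnetization crosses zero. If the reversal could pause halfway, the system would stall in a state with domains.

The key idea of this work is that on a torus such a pause is impossible. The surface free energy has no local minimum other than the two pure phases, and an exchange of clusters between two replicas transfers this fact to the microscopic dynamics. The magnet then acts as an ideal relay. The next section states the resulting limit theorem, which holds in the whole coexistence region. The two sections after it treat the uniqueness region and the thermodynamic limit at fixed feedback time. All proofs are in the Appendix.

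\section*{Self-oscillating Ising model on a lattice}
Consider $N=L^d$ spins $s_x=\pm1$ on the torus $(\mathbb Z/L\mathbb Z)^d$, with magnetization density $m=N^{-1}\sum_x s_x$ and energy $-\sum_{\langle xy\rangle}s_xs_y-hNm$. Each spin is updated at rate one and set to $+1$ with probability
\begin{equation}\label{hb}
\Big(1+e^{-2\beta(h+\sum_{y\sim x}s_y)}\Big)^{-1},
\end{equation}
and to $-1$ otherwise. The field follows the feedback rule of \cite{DM},
\begin{equation}\label{fb}
\tau\dot h=-m .
\end{equation}
In this section $d\ge2$, $\beta>\beta_c$, and $m^*>0$ is the spontaneous magnetization. We let $L\to\infty$ along powers of two and put
\[
u=L^{d-1},\qquad b=\beta Lh,\qquad t_L=\tau/(\beta L),
\]
so that (\ref{fb}) reads $t_L\dot b=-m$.

Let $\sigma(n)$ be the surface tension in the direction $n$, in units of the temperature. If the plus phase fills a region $D$ of the unit torus $\T$, the free energy divided by $u$ is
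\begin{equation}
F_b(D)=\W(D)-2m^*b|D|,\qquad \W(D)=\int_{\partial D}\sigma(n)\,d\mathcal H^{d-1}.
\end{equation}
Here $D$ is a set of finite perimeter, $\partial D$ is its reduced boundary, and the distance between two sets is the volume of their symmetric difference. For $b\ge0$ the barrier between the phases is
\begin{equation}
\Gamma(b)=\inf\big\{a:\ \emptyset\text{ and }\T\text{ lie in one connected component of }\{F_b\le a\}\big\}.
\end{equation}
It is finite, positive, continuous and non-increasing (Lemma \ref{barrier}). If $w$ is the surface energy of the Wulff crystal of unit volume, then for all large $b$
\begin{equation}\label{Gamma}
\Gamma(b)=\frac wd\left(\frac{(d-1)w}{2d\,m^*b}\right)^{d-1}.
\end{equation}
So for $0<\theta<\Gamma(0)$ the equation $\Gamma(b)=\theta$ has a solution $b_c>0$. It is unique for all small $\theta$, and for all but countably many $\theta$ in the whole interval.

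The limit dynamics is the \emph{relay oscillator} with threshold $b_c$:
\begin{equation}\label{relay}
\dot B=-m^*S,\qquad S\text{ is set to }+1\text{ when }B\ge b_c\text{ and to }-1\text{ when }B\le-b_c .
\end{equation}
The sign $S=\pm1$ does not change otherwise. Given $B(0)$ there are at most two solutions. After a finite time each of them runs along the same cycle, of period $4b_c/m^*$.

\begin{theorem}\label{main}
Let $d\ge2$, $\beta>\beta_c$ and $L^{1-d}\log\tau\to\theta\in(0,\infty)$. Start from any spin configurations and from $b(0)=b_0\in\mathbb R$, and fix $R>0$.
\begin{itemize}
\item[(i)] Let $\theta<\Gamma(0)$ and let $\Gamma(b)=\theta$ have the unique solution $b_c$. Then
\[
\min_{(B,S)}\Big[\sup_{t\le R}|b(t\,t_L)-B(t)|+\int_0^R|m(t\,t_L)-m^*S(t)|\,dt\Big]\to0
\]
in probability, where the minimum is over the solutions of (\ref{relay}) with $B(0)=b_0$.
\item[(ii)] Let $\theta>\Gamma(0)$. Then $b(t\,t_L)\to\sgn(b_0)(|b_0|-m^*t)_+$ in probability, uniformly on $[0,R]$.
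\end{itemize}
\end{theorem}

For small $\theta$, equation (\ref{Gamma}) gives the amplitude of the field and the period in the original units:
\begin{equation}\label{period}
h_c\sim\frac{(d-1)w}{2d\beta m^*}\left(\frac{w}{d\log\tau}\right)^{\frac1{d-1}},\qquad \mathrm{period}\sim\frac{4h_c\tau}{m^*}.
\end{equation}
On the square lattice the period is $w^2\tau/(2\beta m^{*2}\log\tau)$. In particular:
\begin{itemize}
\item The amplitude of the magnetization is exactly $m^*$, for all $\beta>\beta_c$. For $d=2$ this is the Onsager law seen in \cite{Sin}.
\item The period is not proportional to $\tau$, as it is for the Van der Pol relaxation cycle. The logarithm is the one predicted by nucleation theory for the coercive field under an imposed sweep \cite{TD}.
\item The oscillation is coherent, although each reversal is a random nucleation event. Coherence ends at $\theta=\Gamma(0)$. Beyond this value the field is pinned at zero and $m$ averages to zero on the scale $t_L$.
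\end{itemize}

\section*{No oscillations without coexistence}
In the uniqueness region a slow feedback controls the magnet successfully. No relation between $L$ and $\tau$ is needed.

\begin{theorem}\label{converse}
Let $d\ge1$, $\beta\le\beta_c$ (any $\beta$ if $d=1$) and $h(0)=0$. For any initial spin configurations,
\[
\frac1t\int_0^t\EE|m(t')|\,dt'\to0
\]
when $L$, $\tau$ and $t$ tend to infinity at arbitrary relative speeds.
\end{theorem}

Hence, at a fixed temperature, a slow feedback can sustain macroscopic oscillations if and only if two phases coexist. This is the criterion of \cite{DM}, now for the lattice model in every dimension.

\section*{Limit cycles at fixed feedback time}
We now let $L\to\infty$ at fixed $\beta$ and $\tau$, as in \cite{DM}. The limit is the dynamics (\ref{hb}) on $\mathbb Z^d$, with a translation invariant law and a deterministic field that solves (\ref{fb}) with $m=\EE s_0$. Let $\mathcal M$ be the set of translation invariant laws with density of plus spins at most $\tau^{-d-1}$.

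\begin{theorem}\label{infinite}
For every $d\ge1$ there are $\tau_0,c_0>0$ such that the following holds if $\tau_0\le\tau\le e^{c_0\beta}$. Along every solution that starts in $\mathcal M$ with $h=0$, the field returns to zero forever, at intervals between $3d\tau$ and $10d\tau$. At these returns $m$ alternates in sign and $|m|\ge1-2\tau^{-d-1}$. At least one of these solutions is exactly periodic.
\end{theorem}

The case $d=1$ shows that the order of limits in Theorem \ref{converse} matters. A cold chain has no phase transition, but it is bistable on the time scale of a feedback that is not too slow.

\section*{Conclusions}
We have proved that a global linear feedback makes the nearest neighbour Ising model self-oscillate in every dimension $d\ge2$ and at every subcritical temperature, and that coexistence is necessary when the feedback is slow. The Van der Pol cycle is replaced by a relay cycle whose threshold is fixed by the surface tension.

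The two positive results cover different regimes. Theorem \ref{main} reaches the critical point but needs an exponentially slow feedback. Theorem \ref{infinite} holds at fixed $\tau$ but needs a low temperature, and it does not assert that the periodic solution is unique. Whether the infinite lattice oscillates for every $\beta>\beta_c$ at some fixed $\tau$ remains open. There many droplets grow at once, and a proof seems to require precise control of their speed.

\section*{Appendix}
\subsection*{Notation and quoted results}
All processes are built from the same rate one Poisson clocks and uniform marks. A spin is set to $+1$ when its mark is below (\ref{hb}). This coupling is monotone: two ordered configurations stay ordered as long as their fields are ordered in the same way, whether or not the fields are random. We write $s^{\eta,b}_t$ for the process started from $\eta$ at constant field $b$, and $\eta=\pm$ for the constant configurations. The constants $c,C>0$ do not depend on $L$, and inequalities hold for $L$ large. A sequence is \emph{negligible} if it is $O(e^{-Mu})$ for every $M$.

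Let $\pi=\pi_b\propto\pi_0\,e^{bum}$ be the Gibbs measure, and let
\[
\D(f)=\sum_x\pi\big((\nabla_xf)^2\big),
\]
where $\nabla_xf$ is the change of $f$ when $s_x$ is flipped. For $|h|\le1$ both outcomes of an update have probability at least some $p_0>0$. So $\D$ and the Dirichlet form agree up to constant factors.

We regard a configuration as a piecewise constant function on $\T$. It belongs to $\mathcal X=\{\phi:|\phi|\le1\}$, which is compact for the metric
\[
\rho(\phi,\psi)=\sup\Big\{\int g\,(\phi-\psi):\ |g|\le1,\ \mathrm{Lip}(g)\le1\Big\}.
\]
Note that $|\int(\phi-\psi)|\le\rho(\phi,\psi)\le\|\phi-\psi\|_1$. We identify a set $D$ of finite perimeter with the profile $m^*(2\cdot1_D-1)$, and put $F_b=\infty$ at all other points of $\mathcal X$. We use four known facts.

\begin{itemize}
\item[(Q1)] \emph{Surface large deviations.} Let $\beta>\beta_c$. For open $G$ and closed $H$ in $\mathcal X$,
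\begin{align*}
\liminf u^{-1}\log\pi_b(G)&\ge\min F_b-\inf_GF_b,\\
\limsup u^{-1}\log\pi_b(H)&\le\min F_b-\inf_HF_b .
\end{align*}
For $b=0$ this follows from the exponential tightness and the lower and upper bounds for the torus in \cite[Section 2.1]{BIV}; see also \cite{Bod99,CP}. Those bounds are stated in $L^1$ for locally averaged spins, and local averaging is invisible to $\rho$ in the limit. The coarse graining they require holds for all $\beta>\beta_c$, by \cite{Bod05,Bod06} for $d\ge3$ and by \cite{CM} for $d=2$. The case $b\neq0$ is a tilt by the continuous function $b\int\phi$.

\item[(Q2)] \emph{Surface energy.} For $\beta>\beta_c$ the surface tension extends to a norm \cite{BIV}. Hence the sets $\K(a)=\{F_b\le a\}$ are compact in $L^1$, and the $L^1$ and $\rho$ topologies agree on them. The coarea formula applied to $1_D+1_{D'}$ gives
\begin{equation}\label{sub}
F_b(D\cup D')+F_b(D\cap D')\le F_b(D)+F_b(D').
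\end{equation}
In $\mathbb R^d$ one has the Wulff inequality $\W(D)\ge w|D|^\alpha$, with $\alpha=(d-1)/d$ \cite{FM}.

\item[(Q3)] \emph{Small cubes.} In a cube of side at most $\ell$, with any boundary condition and $|h|\le1$, the Gibbs measure satisfies $\mathrm{Var}(f)\le e^{C\ell^{d-1}}\D(f)$ \cite{Sch,Mar}.

\item[(Q4)] \emph{Extremal states.} Let $m_\pm(h)$ be the magnetizations of the plus and minus states on $\mathbb Z^d$. For $h>0$ they are equal and positive, and $m_+(h)\downarrow m^*$ as $h\downarrow0$ \cite{FV}. One has $m^*=0$ for $\beta\le\beta_c$ \cite{ADS}. The dynamics on $\mathbb Z^d$ started from $\pm$ converges to these states \cite{Lig}. At a fixed time, a spin depends with high probability only on nearby clocks, so the law of large numbers applies. Thus, given $h$ and $\delta$, for every large $t_0$ the torus dynamics started from $\pm$ at field $h$ satisfies $\PP(|m(t_0)-m_\pm(h)|>\delta)\le\delta$ when $L$ is large.
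\end{itemize}

\subsection*{The free energy landscape}
The first lemma is an analogue of the absence of stable patterns in scalar reaction-diffusion equations \cite{Mat}.

\begin{lemma}\label{notraps}
Let $b\ge0$. Every component of $\K(a)$ contains $\emptyset$ or $\T$. If the component of $\emptyset$ does not contain $\T$, then $F_b>0$ on it except at $\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a non-empty open and closed subset of $\K(a)$. It is translation invariant, because translations act continuously and preserve $F_b$. Among the minimizers of $F_b$ on $\mathcal C$, choose $D$ of maximal volume.

For small $y$, the sets $D\cup(D+y)$ and $D\cap(D+y)$ are close to $D$. Neither can have a smaller $F_b$ than $D$, since it would then belong to $\mathcal C$. By (\ref{sub}) both have the same $F_b$ as $D$, so the union is a minimizer in $\mathcal C$. By maximality $D+y\subset D$ up to a null set, for all small $y$. Hence $D=\emptyset$ or $D=\T$.

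In a compact metric space, a component is the intersection of the open and closed sets that contain it. If a component missed $\emptyset$ and $\T$, one of these sets would miss both, which we have excluded. So there are at most two components, and they are open and closed. For the last claim take $\mathcal C$ to be the component of $\emptyset$. Its minimizer of maximal volume is $\emptyset$, which is therefore its only minimizer.
\end{proof}

\begin{lemma}\label{barrier}
$\Gamma$ is finite, positive, continuous and non-increasing, and (\ref{Gamma}) holds for large $b$.
\end{lemma}

\begin{proof}
We first show by a standard truncation that $\W(D)\ge w|D|^\alpha$ on $\T$ when $v=|D|$ is at most some $v_0>0$. If $D$ avoids a slab in each coordinate direction, it lifts to $\mathbb R^d$ and (Q2) applies. We remove this assumption one direction $k$ at a time.

Choose $z$ so that $g(r)=|D\cap\{|x_k-z|<r\}|$ satisfies $g(1/4)\le v/2$. For almost every $r<1/4$, cutting $D$ along $|x_k-z|=r$ adds the surface energy $2\sigma(e_k)g'(r)$. Both pieces avoid a slab in direction $k$. By induction and concavity,
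\[
\W(D)+2\sigma(e_k)g'\ge w\big(g^\alpha+(v-g)^\alpha\big)\ge wv^\alpha+w(2-2^\alpha)g^\alpha .
\]
If $\W(D)<wv^\alpha$, then $g'>cg^\alpha$ almost everywhere on $(0,1/4)$. This gives $v\ge g(1/4)\ge(c/4d)^d$, which is impossible for small $v_0$.

A connected set containing $\emptyset$ and $\T$ contains sets of every volume. Therefore
\[
\Gamma(b)\ge\max_{v\le v_0}\Phi(v)>0,\qquad \Phi(v)=wv^\alpha-2m^*bv .
\]
A growing slab shows that $\Gamma$ is finite. For $b<b'$ we have $F_{b'}\le F_b\le F_{b'}+2m^*(b'-b)$, which gives monotonicity and continuity.

Finally, fix $v_1\le v_0$ such that the Wulff crystal of volume $v_1$ fits in $\T$. For large $b$ we have $\Phi(v_1)<0$. The crystals of volume at most $v_1$ join $\emptyset$ to the one of volume $v_1$ inside $\K(\max\Phi)$. By Lemma \ref{notraps}, this last crystal is connected to $\T$ in $\K(\Phi(v_1))$, a set that does not contain $\emptyset$. So $\Gamma(b)=\max\Phi$, which is (\ref{Gamma}).
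\end{proof}

\subsection*{Relaxation times at constant field}
In this subsection $b\ge0$ is fixed. The first estimate disposes of very rare configurations.

\begin{lemma}\label{rare}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $f$ and all $0\le g\le1$,
\[
\pi(f^2g)\le e^{\epsilon u}\D(f)+e^{C_\epsilon u}\pi(g)\,\pi(f^2).
\]
\end{lemma}

\begin{proof}
Let $\ell=L/K$, with $K$ a power of two. Let $\bar f$ be the conditional expectation of $f$ given the spins at the sites with a coordinate divisible by $\ell$. There are at most $dKu$ such sites. The conditional measure is a product over cubes, so (Q3) and tensorization give $\pi((f-\bar f)^2)\le\frac12e^{\epsilon u}\D(f)$ if $K$ is large. Each value of the conditioning spins has probability at least $p_0^{dKu}$, so $\bar f^2\le p_0^{-dKu}\pi(f^2)$. Now use $f^2\le2(f-\bar f)^2+2\bar f^2$.
\end{proof}

The next lemma says that nearby configurations with the same macroscopic shape communicate quickly. It combines the two-replica clusters of Chayes, Machta and Redner \cite{CMR} with the path encoding of Jerrum and Sinclair \cite{JS}. Paths through the disagreements of two equilibrium samples are also used in \cite{GS}. We write $f_U$ for the mean of $f$ under $\pi(\cdot\,|U)$.

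\begin{lemma}\label{local}
Let $\epsilon>0$. Every set $D$ of finite perimeter has an open neighbourhood $U$ in $\mathcal X$ such that $F_b\ge F_b(D)-\epsilon$ on its closure and, for all $f$,
\begin{equation}\label{Q}
\int_U(f-f_U)^2d\pi\le Q(f):=e^{4\epsilon u}\D(f)+\kappa_L\,\pi(f^2),
\end{equation}
where $\kappa_L$ is negligible and does not depend on $f$.
\end{lemma}

\begin{proof}
\emph{Choice of $U$.} Let $H(r)$ be the binary entropy and let $V_r$ be the open ball of radius $r$ around $D$. Choose a large power of two $K$, and then a small $r<1/2$, so that
\begin{equation}\label{Kr}
(4\beta+1)dK^{1-d}+dK\big(4\beta r+H(r)\big)\le\epsilon/2
\end{equation}
and $F_b\ge F_b(D)-\epsilon$ on the closure of $V_{3r}$.

The profile of $D$ is an extreme point of the compact convex set $\mathcal X^*=\{|\phi|\le m^*\}$. By compactness there are open sets $G\supset\mathcal X^*$ and $U$, with $D\in U\subset V_r$, such that
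\begin{equation}\label{extreme}
\psi,\psi'\in G,\quad\psi+\psi'\in U+U\quad\Longrightarrow\quad\psi,\psi'\in V_r .
\end{equation}
Indeed, counterexamples for shrinking $G$ and $U$ would converge to a pair in $\mathcal X^*$ with midpoint $D$ and not both equal to $D$. By (Q1), $\pi(G^c)$ is negligible, $\pi(U)\ge e^{-Cu}$ and $\pi(V_{3r})\le e^{2\epsilon u}\pi(U)$.

\emph{Clusters.} Let $s,s'$ be independent samples of $\pi$. Open each bond $xy$ with $s_x=s_y=-s'_x=-s'_y$ independently with probability $1-e^{-4\beta}$, and call $\omega$ the set of open bonds. Given $s+s'$, the spins $(s-s')/2$ form an Ising model on $\{s\ne s'\}$ with coupling $2\beta$ and no field. So the joint law has the form
\begin{equation}\label{ES}
\PP(s,s',\omega)=z(s+s')\,(e^{4\beta}-1)^{|\omega|}
\end{equation}
on the triples in which every bond of $\omega$ satisfies the condition above. A \emph{cluster} is a component of $\{s\neq s'\}$ under $\omega$.

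Fix an order of the sites. Let $(s^k,s'^k)$ be obtained by exchanging $s$ and $s'$ on all clusters that meet the first $k$ sites. By (\ref{ES}) each such pair has law $\pi\otimes\pi$. Moreover $s^0=s$ and $s^N=s'$. Let $\mathcal B$ be the event that some $s^k$ or $s'^k$ lies outside $G$. Its probability is negligible.

Suppose that $s,s'\in U$ and that $\mathcal B$ fails. Exchanges preserve $s+s'$, so by (\ref{extreme}) all $s^k$ and $s'^k$ lie in $V_r$. Exchanging a cluster $A$ changes $m(s)$ by $\pm2|A|/N$. Hence every cluster has fewer than $rN$ sites.

\emph{Paths.} We go from $s$ to $s'$ by exchanging the clusters in turn, one site at a time. Both replicas stay in $V_{3r}$ along the way. The order inside a cluster $A$ is chosen as follows.

Put $\ell=L/K$. For $0\le j<\ell$, let $E_j$ consist of the bonds $\{x,x+e_i\}$ with $x_i\equiv j$ modulo $\ell$. These sets partition the bonds, and $|E_j|=dKu$. At most $drN$ bonds have both ends in $A$. So for some $j$, at most $r|E_j|$ of them lie in $E_j$; take the first such $j$. Removing $E_j$ cuts the torus into cubes of side $\ell$. Visit the sites cube after cube, in lexicographic order within each cube.

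Let $(\eta,\eta')$ be the pair just before the site $x\in A$ is exchanged. Let $\Delta$ be the set of open bonds between the exchanged and the unexchanged part of $A$. It contains at most $r|E_j|$ bonds of $E_j$. Its other bonds lie in a set of at most $d\ell^{d-1}$ bonds determined by $j$ and $x$, because each coordinate line of the current cube is cut at most once.

The triple $(\eta,\eta',\omega\setminus\Delta)$ is admissible, and by (\ref{ES})
\[
\PP(s,s',\omega)\le e^{4\beta|\Delta|}\,\PP(\eta,\eta',\omega\setminus\Delta).
\]
From this triple and $(x,j,\Delta)$ we recover $\omega$, then the clusters and the sites already exchanged, and so $(s,s')$. Given $x$ and $j$, there are at most $2^{d\ell^{d-1}}e^{|E_j|H(r)}$ choices of $\Delta$. A path has at most $N$ steps. The Cauchy--Schwarz inequality and (\ref{Kr}) now give
\begin{align*}
\EE\big[(f(s)-f(s'))^2;\ s,s'\in U,\ \mathcal B^c\big]
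&\le N\ell\,e^{\epsilon u/2}\,\pi(V_{3r})\,\D(f)\\
&\le e^{3\epsilon u}\,\pi(U)\,\D(f).
\end{align*}

\emph{The remaining event.} The event $\mathcal B$ is symmetric in the two replicas. Its contribution is therefore at most $4\pi(U)\pi(f^2g)$, where
\[
g(s)=\PP(s'\in U,\ \mathcal B\,|\,s)/\pi(U)\le1 .
\]
Since $\pi(g)$ is negligible, Lemma \ref{rare} bounds this term. The two contributions add up to $2\pi(U)\int_U(f-f_U)^2d\pi$, and (\ref{Q}) follows.
\end{proof}

\begin{lemma}\label{spectrum}
Let $0=\lambda_1<\lambda_2\le\lambda_3\le\dots$ be the eigenvalues of minus the generator at field $b$. Uniformly for bounded $b$,
\[
\lambda_2\ge e^{-\Gamma(|b|)u-o(u)},\qquad\lambda_3\ge e^{-o(u)} .
\]
\end{lemma}

\begin{proof}
Changing $b$ by $\delta$ changes every Rayleigh quotient by a factor at most $Ce^{4\delta u}$. By this and symmetry it suffices to treat a fixed $b\ge0$.

Fix $\epsilon>0$ and take $a>\Gamma(b)+\epsilon$ with $a-\min F_b\ge C_\epsilon+2$. Cover $\K(a)$ by finitely many neighbourhoods $U_i$ from Lemma \ref{local}, with centres $D_i\in\K(a)$. Include the neighbourhoods $U_\emptyset$ and $U_\T$ of the pure phases, and use the largest $\kappa_L$ in $Q$. The complement of the cover has measure at most $e^{-(C_\epsilon+1)u}$. By Lemma \ref{rare} it contributes at most $e^{\epsilon u}\D(f)+e^{-u}\pi(f^2)$ to $\pi(f^2)$.

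Suppose that $D_i$ is connected to $Z\in\{\emptyset,\T\}$ in $\K(a')$, with $a'\le a$. Then there is a chain of neighbourhoods from $U_i$ to $U_Z$ in which each consecutive intersection meets $\K(a')$. By (Q1), each intersection has measure at least $e^{-(a'-F_b(D_i)+3\epsilon)u}\pi(U_i)$. By (\ref{Q}),
\[
\pi(U_j\cap U_k)\,(f_{U_j}-f_{U_k})^2\le4Q(f).
\]
The length of the chain does not depend on $L$. Summing along it, we obtain
\begin{equation}\label{chain}
\int_{U_i}(f-f_{U_Z})^2d\pi\le Ce^{(a'-F_b(D_i)+3\epsilon)u}Q(f).
\end{equation}

By Lemma \ref{notraps} we may always take $a'=F_b(D_i)$, for one of the two choices of $Z$. Sum (\ref{chain}) over $i$ and absorb the terms in $\pi(f^2)$. This gives $\pi(f^2)\le e^{9\epsilon u}\D(f)$ whenever $f_{U_\emptyset}=f_{U_\T}=0$. These are two linear conditions, so the min-max principle gives the bound on $\lambda_3$.

If the choice above is $Z=\emptyset$, then $F_b(D_i)\ge0$, and $D_i$ is also connected to $\T$ at the level $a'=\max(F_b(D_i),\Gamma(b)+\epsilon)$. So we can always take $Z=\T$, with $a'-F_b(D_i)\le\Gamma(b)+\epsilon$. The single condition $f_{U_\T}=0$ then gives $\pi(f^2)\le e^{(\Gamma(b)+10\epsilon)u}\D(f)$, and the bound on $\lambda_2$.
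\end{proof}

\subsection*{Reduction to two states}
The next lemma is the usual bottleneck bound.

\begin{lemma}\label{meta}
Let $b\ge0$, $0<a<\Gamma(b)$ and $\delta>0$. For all $t\le e^{au}$,
\[
\PP\big(m(s^{-,b}_t)\ge-m^*+\delta\big)\le e^{-cu}.
\]
\end{lemma}

\begin{proof}
Take $a<a'<\Gamma(b)$. By Lemma \ref{notraps}, $\K(a')$ has two components, at a distance larger than $2r$ for some $r>0$. Let $\mathcal R$ be the closed $r$-neighbourhood of the component of $\emptyset$, and let $\nu=\pi(\cdot\,|\mathcal R)$.

A spin flip can leave $\mathcal R$ only from the shell at distance between $r/2$ and $r$ from that component. On this compact shell $F_b>a'$, so its $\nu$-measure is at most $e^{-a'u}$. On the compact set $\mathcal R\cap\{m\ge-m^*+\delta\}$ we have $F_b>0$ by Lemma \ref{notraps}, so its $\nu$-measure is at most $e^{-cu}$.

The dynamics with exits from $\mathcal R$ suppressed preserves $\nu$. Started from $\nu$, it agrees with the unrestricted dynamics up to time $t$, except with probability $Nte^{-a'u}$. The unrestricted dynamics lies above $s^{-,b}$.
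\end{proof}

\begin{lemma}\label{two}
Let $\bar b>0$, $0<\gamma<\Gamma(\bar b)$ and $t=e^{\gamma u}$. Uniformly in $|b|\le\bar b$ and in $\eta$,
\[
\PP\big(s^{\eta,b}_{2t}=s^{+,b}_{2t}\ \text{ or }\ s^{\eta,b}_{2t}=s^{-,b}_{2t}\big)\to1 .
\]
\end{lemma}

\begin{proof}
We drop $b$ from the notation. Let $P_t$ be the transition kernel and $M(\eta)=\EE\,m(s^\eta_t)$. Lemma \ref{meta} at the field $\bar b$, together with monotonicity and symmetry, gives $M(+)-M(-)\ge m^*$. By monotonicity,
\[
p(\eta)=\frac{M(\eta)-M(-)}{M(+)-M(-)}\in[0,1].
\]

In the spectral expansion of $P_t(\eta,\cdot)$, the terms beyond the second have total variation at most $\pi(\eta)^{-1/2}e^{-\lambda_3t}\le e^{CN-\lambda_3t}$. This is negligible by Lemma \ref{spectrum}. The first two terms are an affine function of a single number, the value of the second eigenfunction at $\eta$. So, up to a negligible error in total variation,
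\begin{equation}\label{mix}
P_t(\eta,\cdot)=p(\eta)P_t(+,\cdot)+(1-p(\eta))P_t(-,\cdot).
\end{equation}
Up to such an error, it follows that
\[
P_{2t}(+,\{m\le0\})\ge\EE\big[1-p(s_t^+)\big]\,P_t(-,\{m\le0\}).
\]
Lemma \ref{meta} then gives $\EE[1-p(s_t^+)]\le e^{-cu}$, and in the same way $\EE\,p(s_t^-)\le e^{-cu}$. Using (\ref{mix}) again,
\[
\EE\min\big(p(s^\eta_t),1-p(s^\eta_t)\big)\le2e^{-cu}.
\]

Two distinct ordered configurations differ in $m$ by at least $2/N$. Given the past up to time $t$, the probability that $s^\eta_{2t}\ne s^+_{2t}$ is therefore at most
\[
\tfrac N2\big(M(+)-M(s^\eta_t)\big)\le N\big(1-p(s^\eta_t)\big).
\]
Likewise the probability that $s^\eta_{2t}\ne s^-_{2t}$ is at most $Np(s^\eta_t)$. So both inequalities hold with probability at most $2Ne^{-cu}$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Up to time $Rt_L$ the field satisfies $|b|\le\bar b:=|b_0|+R$. Fix $0<\delta<m^*$ and $0<\gamma<\min(\theta/2,\Gamma(\bar b))$. In case (i) choose $0<b_1<b_1'<b_c<b_2'<b_2$, so that $\Gamma(b_2')<\theta<\Gamma(b_1')$. In case (ii) choose any $0<b_2'<b_2$; again $\Gamma(b_2')<\theta$.

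Let $s_t$ be the process with feedback, and put $t_-=t-2e^{\gamma u}$. Call the time $t$ \emph{good} if the following hold.
\begin{itemize}
\item[(a)] At time $t$, $s_t$ agrees with one of the two processes started at time $t_-$ from $+$ and from $-$, with the field frozen at $b(t_-)$. In the first case $|m(t)-m^*|\le\delta$, and in the second $|m(t)+m^*|\le\delta$.
\item[(b)] $m(t)>0$ if $b(t)\ge b_2$, and $m(t)<0$ if $b(t)\le-b_2$.
\item[(c)] In case (i), the processes $X=s^{+,-b_1'}$ and $Y=s^{-,b_1'}$, started at time $0$, satisfy $m(X_t)>0>m(Y_t)$.
\end{itemize}
We claim that, for each fixed $t'\in(0,R]$, the time $t=t't_L$ is good with probability tending to one.

For (a), note that $b$ varies by at most $2e^{\gamma u}/t_L$ on $[t_-,t]$. Freezing it alters some update with probability at most $CNe^{2\gamma u}/t_L$, which tends to zero. Now apply Lemma \ref{two}, conditionally on the past up to $t_-$. Lemma \ref{meta} at the field $\bar b$ gives $m\ge m^*-\delta$ for the process started from $+$, and $m\le-m^*+\delta$ for the other. The bound $|m|\le m^*+\delta$ follows from (Q4) and monotonicity, since $h\to0$.

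For (b), take $\Gamma(b_2')<\theta'<\theta$. If $b(t)\ge b_2$, the field has exceeded $b_2'$ during the last $e^{\theta'u}$ units of time. So $s_t$ lies above the process started from $-$ at the beginning of this interval, with constant field $b_2'$. By Lemma \ref{spectrum}, the law of that process at time $t$ is at a negligible distance from $\pi_{b_2'}$. By (Q1), $\pi_{b_2'}(m>0)\to1$. The other half of (b) is symmetric.

Property (c) is Lemma \ref{meta}, because $\theta<\Gamma(b_1')$. This proves the claim. By Fubini's theorem, the fraction of times in $[0,Rt_L]$ that are not good tends to zero in probability.

In case (i), good times also have a memory property:
\begin{itemize}
\item[(d)] If $t_1<t_2$ are good, $m(t_1)>0$ and $b\ge-b_1$ on $[t_1,t_2]$, then $m(t_2)>0$. The same holds with the signs reversed.
\end{itemize}
Indeed, by (a), $s_{t_1}$ is the state of a process started from $+$ in a field above $-b_1'$. Hence $s_{t_1}\ge X_{t_1}$. This order persists up to $t_2$, and (c) concludes.

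Now let $\delta\to0$ and $b_1,b_2\to b_c$, slowly enough with $L$ that the fraction of bad times still tends to zero in probability. Measure time in units of $t_L$. It remains to show that any deterministic sequence of trajectories with these properties has a subsequence converging to a solution of (\ref{relay}).

The fields are $1$-Lipschitz, so a subsequence converges uniformly to some $B$. On a compact interval where $B>-b_c$, property (d) shows that the sign of $m$ is eventually non-decreasing along good times. Where $B<b_c$ it is eventually non-increasing. By (a), a further subsequence of $m$ therefore converges in $L^1$ to $m^*S$, where $S=\pm1$ has the same monotonicity properties, and $\dot B=-m^*S$.

So $S$ is constant on each interval where $|B|<b_c$. By (b), $S=\sgn B$ where $|B|>b_c$. Near a time at which $B=b_c$, the function $S$ is non-decreasing. It cannot equal $-1$ just after that time, since $B$ would then exceed $b_c$. The same reasoning applies at $-b_c$. Thus $(B,S)$ solves (\ref{relay}), which proves (i).

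In case (ii) let $\delta\to0$ and $b_2\to0$ slowly. By (a) and (b), every limit satisfies $\dot B=-m^*\sgn B$ wherever $B\ne0$. This determines $B$ and proves (ii). \qed

\subsection*{Proof of Theorem \ref{converse}}
Fix $h_0>0$, put $\kappa=m_-(h_0/2)/2>0$, and take $0<\delta<\kappa$. Choose $t_0$ as in (Q4) for the fields $\pm h_0/2$ and $\pm2h_0$. For large $\tau$ the field moves by at most $h_0/2$ in time $t_0$. By monotonicity, at each time after $t_0$ and outside an event of probability $4\delta$,
\[
m\sgn h\ge\kappa\quad\text{if }|h|>h_0,\qquad\quad |m|\le m_+(2h_0)+\delta\quad\text{if }|h|\le h_0 .
\]
By (\ref{fb}), for almost every time,
\[
\tau\frac{d}{dt}(|h|-h_0)_+=-m\sgn(h)\,1_{\{|h|>h_0\}} .
\]
Since $h(0)=0$, integration gives $\int_0^t\EE[m\sgn h;\,|h|>h_0]\,dt'\le0$. Therefore
\[
\kappa\int_{t_0}^t\PP(|h|>h_0)\,dt'\le8\delta t+t_0 .
\]
The upper limit of the time average of $\EE|m|$ is thus at most $m_+(2h_0)+5\delta+8\delta/\kappa$. Let $\delta\to0$ and then $h_0\to0$. The bound tends to $m^*=0$. \qed

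\subsection*{Proof of Theorem \ref{infinite}}
\emph{The limit system.} Couple two dynamics with fields $h$ and $h'$. The expected density $\Delta$ of sites where they disagree satisfies
\[
\dot\Delta\le2d\Delta+\beta\,\EE|h-h'| .
\]
Picard iteration then gives a unique solution on $\mathbb Z^d$. By the finite speed of propagation, it depends continuously on the initial law in the weak topology. The same inequality, the law of large numbers and Gronwall's lemma show that the torus process started from $-$ converges to the corresponding solution on bounded time intervals.

In the rest of the proof the constants do not depend on $\beta$, $\tau$ or $c_0$. We take $c_0$ small and $\tau_0$ large at the end.

\emph{A bound on the minority phase.} Let $n(t)$ be the density of plus spins, and let
\[
q(h)=(1+e^{2\beta(2d-h)})^{-1}
\]
be the value of (\ref{hb}) when all neighbours are minus. Tracing a plus spin backwards through the clock rings, we reach either an initial plus spin or a ring with mark below $q(h)$. The expected number of sites that can be reached in this way in time $t$ is at most $C(1+t)^d$. Hence
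\begin{equation}\label{trace}
n(t)\le C(1+t)^dn(0)+C\int_0^t(1+t-t')^d\,q(h(t'))\,dt'.
\end{equation}
The same bound holds for the minus spins, with $q(-h)$ in place of $q(h)$.

\emph{The field rises.} Put $\lambda=1+\tau/\beta$ and $q_1=c_1\lambda^{-d-1}$, with $c_1$ a small constant. Define $h_1$ by $q(h_1)=q_1$. For small $c_0$ we have $2d-\frac14\le h_1\le2d$.

As long as $n\le1/4$ and $h\le h_1$, we have $\dot h\ge1/(2\tau)$. Then $t\le4d\tau$ and $q(h(t'))\le2q_1e^{-\beta(t-t')/\tau}$ for $t'\le t$, so (\ref{trace}) gives
\[
n(t)\le C/\tau+Cq_1\lambda^{d+1}\le1/8 .
\]
Therefore $h$ reaches $h_1$ at a time $t_1\le4d\tau$, with $n(t_1)\le1/8$.

Since $|\dot n|\le1$, the field keeps rising until $t_1+1/8$. Since $|\dot h|\le1/\tau$, it follows that
\begin{align*}
q(h)&\ge e^{-2}q_1&&\text{on }I=[t_1,\,t_1+\tfrac18+\tau/\beta],\\
h&\ge2d-\tfrac34&&\text{on }J=[t_1,\,t_1+\tau/2].
\end{align*}
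For large $\beta$ and $\tau$, the interval $I$ ends before $t_1+\tau/4$.

\emph{The spins reverse.} Consider the box of radius $\tau/(10d)$ around the origin. During $J$, an update at a site with a plus neighbour gives plus unless its mark exceeds $1-e^{-2\beta}$. Except with probability $C\tau^{d+1}e^{-2\beta}$, no such mark occurs in the box during $J$. In that case two adjacent plus spins in the box remain plus until the end of $J$.

Choose $c\tau^d$ disjoint pairs $\{x,x'\}$ of neighbours in the box. Call a pair \emph{seeded} if $x$ rings during $I$ with a mark below $e^{-2}q_1$, and the next ring in the pair is at $x'$ and comes within one unit of time. These events are independent, each with probability at least $cq_1\lambda=cc_1\lambda^{-d}$. Since $\tau/\lambda\ge\min(\tau,\beta)/2$, some pair is seeded except with probability $e^{-c\min(\tau,\beta)}$.

Join the first seeded pair to the origin by a shortest path, which has at most $\tau/10$ steps. The sites of this path ring in order between $t_1+\tau/4+1$ and $t_2=t_1+\tau/2$, except with probability $e^{-c\tau}$. When all these events occur, the origin is plus at time $t_2$. So the density of minus spins at $t_2$ is at most
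\[
Ce^{-c\min(\tau,\beta)}+C\tau^{d+1}e^{-2\beta}\le\tau^{-2d-2},
\]
provided $c_0$ is small and $\tau_0$ is large.

\emph{The field returns.} We have $h(t_2)\le2d+\frac12$. As long as $h\ge0$ and $t-t_2\le(4d+1)\tau$, the bound (\ref{trace}) for the minus spins, started at $t_2$, keeps their density below
\[
C\tau^{-d-2}+C\tau^{d+1}e^{-4d\beta}\le\tau^{-d-1}.
\]
Thus $\dot h\le-1/(2\tau)$, and $h$ crosses zero transversally within this time. The return time lies between $2h_1\tau\ge3d\tau$ and $(8d+\frac32)\tau\le10d\tau$.

At the return, the law with all spins flipped belongs to $\mathcal M$. By spin flip symmetry the argument can be repeated forever. It also defines a map from the compact convex set $\mathcal M$ to itself, which is continuous because the crossing is transversal. The Schauder--Tychonoff theorem gives a fixed point. The corresponding solution changes sign after one return and repeats itself after two. \qed

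\end{document}
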